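# The Lawley–Hotelling and Roy Tests of Independence Are Inadmissible

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which of the four classical tests for the independence of two normal vectors are admissible. If both vectors have at least two components, the Lawley–Hotelling trace test and Roy's largest root test are inadmissible at every level and for every sample size at which they are defined. In each case another invariant test of the same size has strictly larger power at every alternative. This contrasts with multivariate analysis of variance, where both tests are admissible, and with the admissibility of the tests of Wilks and Pillai. The proof combines a complete class theorem with an analytic continuation of the likelihood ratio.

The loss persists when the dimensions grow proportionally to the sample size. We construct an explicit statistic that improves the asymptotic drift of the Lawley–Hotelling test by a constant factor, uniformly over all covariance matrices. We also characterize the linear spectral statistics whose guaranteed power against subcritical alternatives cannot be improved by any sequence of tests. They are the logarithmic potentials of positive measures located to the right of the limiting spectrum.

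## 1. Introduction

Deciding whether two groups of variables are independent is a basic task of multivariate analysis. Under normality it is usually carried out with one of four functions of the sample canonical correlations: Wilks' likelihood ratio, Pillai's trace, the Lawley–Hotelling trace or Roy's largest root (Anderson, 2003). The choice between them has mostly been guided by numerical comparisons, such as those of Pillai and Jayachandran (1967).

The question has returned for large dimensional data. Corrected and regularized tests were developed by Jiang et al. (2013), Jiang and Yang (2013), Yang and Pan (2015) and Li (2026), among others. Bodnar et al. (2019) proposed three statistics of MANOVA type and recommended the Lawley–Hotelling trace on the basis of simulations. They noted that its advantage might depend on the alternatives considered. Bao et al. (2019) found the threshold above which the largest root detects a correlation. Johnstone and Onatski (2020) obtained the power envelope of invariant tests for one correlation below this threshold; see Onatski et al. (2014) and Dobriban (2017) for principal components. Such envelopes identify the best test against a given alternative. They do not say whether a given test can be improved against all alternatives at once.

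In MANOVA this question has a classical answer: all four tests are admissible (Ghosh, 1964; Kiefer and Schwartz, 1965; Schwartz, 1967a; Anderson and Takemura, 1982). For the independence problem, Kiefer and Schwartz (1965) proved the admissibility of the likelihood ratio test, and Anderson and Das Gupta (1964) gave conditions for monotone power. Marden (1981) found complete classes and inadmissible tests in variants of the problem in which one of the two vectors is a scalar. To our knowledge, the admissibility of the Lawley–Hotelling and Roy tests of independence has remained undecided.

Section 2 states the problem. In Section 3 we describe all tests that are admissible within the invariant class and show that the Lawley–Hotelling and Roy tests are not among them. Section 4 treats large dimensions. There we give an explicit uniform improvement of the Lawley–Hotelling test and classify the tests based on linear spectral statistics. All proofs are in the appendix (Section 5).

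## 2. Testing for independence

Let $X$ and $Y$ be $n\times p$ and $n\times q$ matrices such that the rows of $(X,Y)$ are independent $\mathcal N(0,\Sigma)$ vectors, with $\Sigma$ positive definite. We assume $p\le q$ and $p+q\le n$. The hypotheses are
$$H_0:\Sigma_{12}=0\quad\text{versus}\quad H_1:\Sigma_{12}\ne0 .$$
Put $S_{11}=X^\top X$, $S_{12}=S_{21}^\top=X^\top Y$ and $S_{22}=Y^\top Y$. The squared sample canonical correlations $\lambda_1\ge\dots\ge\lambda_p$ are the eigenvalues of $S_{11}^{-1}S_{12}S_{22}^{-1}S_{21}$. Their population counterparts are $r_1\ge\dots\ge r_p$, and $\rho_i=\sqrt{r_i}$.

A test is *invariant* if it is a function of $\lambda=(\lambda_1,\dots,\lambda_p)$. Its power then depends only on $r$. Under $H_0$, the vector $\lambda$ has a positive density on $\{1>\lambda_1>\dots>\lambda_p>0\}$. We write $\mathrm E_0$ for expectation under $\Sigma=I$.

The classical statistics are
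$$T_{LR}=-\sum_i\log(1-\lambda_i),\quad T_P=\sum_i\lambda_i,\quad T_{LH}=\sum_i\frac{\lambda_i}{1-\lambda_i},\quad T_R=\lambda_1 .$$
Bodnar et al. (2019) use a multiple of $T_{LH}$ and the rescaled criteria
$$T_W=\sum_i\log\frac{1+(\kappa-1)\lambda_i}{1-\lambda_i},\qquad T_{BNP}=\sum_i\frac{\kappa\lambda_i}{1+(\kappa-1)\lambda_i}.$$
Here $\kappa=(n-p_1)/p_1$, and $p_1\in\{p,q\}$ is the dimension of the vector listed first. For $\kappa=1$ these are $T_{LR}$ and $T_P$. All tests reject for large values and have exact size $\alpha\in(0,1)$.

A test is *inadmissible* if another test of size at most $\alpha$ has at least the same power at every alternative and larger power at some alternative. The following result is due to Kiefer and Schwartz (1965) for $T_{LR}$. Their argument also covers $T_P$, whose local optimality was studied by Schwartz (1967b).

**Proposition 1.** *The test based on $T_P$ is admissible among all tests. So is the test based on $T_{LR}$ if $n>p+q$.*

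## 3. Admissible and inadmissible tests in finite samples

Our first main result shows that the other two classical tests can be improved everywhere.

**Theorem 1.** *Let $2\le p\le q$, $p+q\le n$ and $\alpha\in(0,1)$, and let $\varphi$ be the size $\alpha$ test based on $T_{LH}$ or $T_R$. There are an invariant test $\psi$ of size $\alpha$ and $\varepsilon>0$ such that, for all $\Sigma$,*
$$\mathrm E_\Sigma\psi\ \ge\ \mathrm E_\Sigma\varphi+\varepsilon\Big(\sum_i r_i\Big)\prod_i(1-r_i)^{n/2}.\tag{3.1}$$
*The same holds for $T_W$ if $p\ge3$ and $\kappa\neq1$, and for $T_{BNP}$ if $\kappa\ge4/3$.*

For $p=1$ the tests of Section 2 all coincide and are admissible, so the condition $p\ge2$ is necessary. If the mean is unknown, Theorem 1 holds with $n-1$ in place of $n$.

The proof uses a Laplace transform representation of the hypergeometric likelihood ratio of James (1964). Let $A\in\mathbb R^{p\times p}$ and $B\in\mathbb R^{q\times q}$ be independent, with densities proportional to
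$$|\det A|^{n-p}e^{-\operatorname{tr}A^\top A/2}\qquad\text{and}\qquad|\det B|^{n-q}e^{-\operatorname{tr}B^\top B/2}.$$
For $r\in[0,1]^p$ define
$$\xi_j=\sum_{i=1}^p\rho_iA_{ji}B_{ji},\qquad F_r(\lambda)=\mathrm E\prod_{j=1}^p\cosh\big(\sqrt{\lambda_j}\,\xi_j\big),$$
$$G_r(\lambda)=\frac{F_r(\lambda)-1}{\sum_ir_i}\quad(r\ne0),\qquad G_0(\lambda)=\frac{n^2}{2pq}\sum_j\lambda_j .$$
For a probability measure $\pi$ on $[0,1]^p$ put $G_\pi=\int G_r\,\pi(dr)$. We regard these as functions on $\Omega^p$, where
$$\Omega=\{s^2:|\Re s|<1\}=\{x\in\mathbb C:|x|+\Re x<2\}\supset(-\infty,1).$$

**Proposition 2.**

*(a) The likelihood ratio of $\lambda$ under $r\in[0,1)^p$ against $H_0$ is $\prod_i(1-r_i)^{n/2}F_r(\lambda)$.*

*(b) $G_r(\lambda)$ is continuous on $[0,1]^p\times\Omega^p$. Every $G_\pi$ is symmetric and holomorphic on $\Omega^p$, vanishes at $0$, and is positive elsewhere on $[0,1)^p$.*

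*(c) If $\|\lambda\|\to\infty$ while $\max_j(|\lambda_j|+\Re\lambda_j)$ stays below a constant smaller than $2$, then $\limsup\Re G_\pi(\lambda)<0$.*

The next theorem is a complete class result in the tradition of Marden (1981, 1983) and Brown and Marden (1989).

**Theorem 2.** *For an invariant test $\varphi$ of size $\alpha\in(0,1)$ exactly one of the following statements holds.*

*(i) $\varphi=\mathbf 1\{G_\pi(\lambda)>c\}$ almost everywhere for some $\pi$ and $c>0$, and $\varphi$ is admissible among invariant tests.*

*(ii) Some invariant test $\psi$ of size $\alpha$ satisfies (3.1) with some $\varepsilon>0$.*

Together these results give a criterion that is easy to check. In case (i), $G_\pi$ equals a positive constant on the boundary of the acceptance region, and hence on the analytic continuation of this boundary. By Proposition 2(c), the continuation cannot run to infinity while keeping away from the boundary of $\Omega^p$ in the sense stated there. On a level set of $T_{LH}$, however, we can let $\lambda_2\to-\infty$ while $\lambda_1$ stays bounded away from $1$. For Wilks' statistic this is impossible, since $\lambda_2\to-\infty$ forces $\lambda_1\to1$.

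**Remark 1 (Fixed and random designs).** Given $X$, the problem is a MANOVA problem, in which the Lawley–Hotelling and Roy tests are admissible. Thus they are admissible for every fixed design and inadmissible for a Gaussian random design. This is a testing counterpart of the ancillarity paradox of Brown (1990).

**Remark 2 (Scope).** The test $\psi$ in (3.1) is obtained from an infinite dimensional linear program, and we have no closed form for it. The cases of $T_W$ and $T_{BNP}$ not listed in Theorem 1 are not claimed for finite $n$. Their large dimensional behaviour is decided in Section 4.

## 4. Admissibility for large dimensional vectors

From now on let $p/n\to c_1>0$ and $q/n\to c_2$, with $c_1+c_2<1$. Put
$$a=c_1+c_2-2c_1c_2,\quad b=\sqrt{c_1c_2(1-c_1)(1-c_2)},\quad r_c=\sqrt{\frac{c_1c_2}{(1-c_1)(1-c_2)}},$$
$$z(\theta)=a+b(\theta+\theta^{-1}),\qquad d_\pm=a\pm2b,\qquad \theta_i=r_i/r_c .$$
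The interval $[d_-,d_+]$ is the limiting null spectrum, $r_c<1$ is the threshold of Bao et al. (2019), and $z(r_c)=z(1/r_c)=1$.

Define the Chebyshev polynomials $\Gamma_j$ by $\Gamma_j(z(\zeta))=\zeta^j+\zeta^{-j}$. For $f\in C^\infty[0,1)$ write $f=f_0+\sum_{j\ge1}f_j\Gamma_j$ on $[d_-,d_+]$, and let
$$T_f=\sum_if(\lambda_i),\qquad \sigma_f^2=2\sum_{j\ge1}jf_j^2,$$
$$h_f(\theta)=\begin{cases}\sum_{j\ge1}f_j\theta^j,&0\le\theta\le1,\\ f(z(\theta))-f_0-h_f(1/\theta),&1<\theta<1/r_c.\end{cases}$$
We need the following auxiliary limit theorem.

**Proposition 3.** *Consider any sequence of covariance matrices for which $\sum_ir_i$ is bounded. For $f\in C^\infty[0,1]$,*
$$T_f-\mathrm E_0T_f-\sum_ih_f(\theta_i)\ \xrightarrow{\mathcal D}\ \mathcal N(0,\sigma_f^2).$$
*If moreover $\limsup r_1\le\bar r<1$, then $\lambda_1\le z(\max\{1,\bar r/r_c\})+o_P(1)$.*

The second assertion allows us to modify $f$ near $1$. Hence, if $f\in C^\infty[0,1)$ and $\sigma_f>0$, the size $\alpha$ test $\varphi_f$ based on $T_f$ satisfies, under both assumptions of the proposition,
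$$\mathrm E_\Sigma\varphi_f=\Phi\Big(\sum_ie_f(\theta_i)-u\Big)+o(1),\qquad e_f=h_f/\sigma_f,\quad u=\Phi^{-1}(1-\alpha).\tag{4.1}$$
In particular, bounded alternatives of finite rank do change the power. This corrects Remark 3 of Bodnar et al. (2019), which does not account for the displacement of the centering term.

We now construct the improved test. Let $\beta\in(r_c,1)$ be the unique solution of
$$\sum_{j\ge1}\frac{\beta^{2j-1}}{j(j+1)}=r_c,\tag{4.2}$$
and put
$$\ell=-\log(1-\beta^2),\qquad g=\frac{(1-r_c\beta)\sqrt\ell}{(1-r_c^2)\beta}.$$
Then $d_+<z(\beta)<1$. Let $\varphi_*$ be the size $\alpha$ test based on
$$T_*=-\sum_i\log\big(z(\beta)-\lambda_i\big),\qquad T_*=\infty\ \text{ if }\lambda_1\ge z(\beta).$$

**Theorem 3.** *Let $D=\dfrac{1-r_c^2}{\sqrt2\,r_c}\displaystyle\sum_i\frac{r_i}{1-r_i}$. Uniformly over all positive definite $\Sigma$,*
$$\mathrm E_\Sigma\varphi_{LH}=\Phi(D-u)+o(1),\qquad \mathrm E_\Sigma\varphi_*\ge\Phi(gD-u)-o(1).$$
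*Moreover $g>1$, and $g\to\infty$ as $r_c\uparrow1$.*

The factor $g$ is the gain in the worst case. When all correlations are weak, the ratio of the two drifts approaches $g_0=\beta/\{(1-r_c^2)\sqrt\ell\}$. For $p=q$ these formulas give the following values.

| $(p+q)/n$ | $\beta$ | $g$ | $g_0$ |
|---|---|---|---|
| 0.6 | 0.701 | 1.005 | 1.04 |
| 0.8 | 0.894 | 1.03 | 1.27 |
| 0.9 | 0.961 | 1.08 | 1.82 |
| 29/30 | 0.991 | 1.18 | 3.95 |

The gain is small at moderate dimension and large when $p+q$ is close to $n$. For example, take $(p+q)/n=0.9$, $\alpha=0.05$ and many weak correlations. If the Lawley–Hotelling test has limiting power $0.50$, then $\varphi_*$ has limiting power $0.91$.

Finally we ask which linear spectral statistics can be improved in this way. In high dimension, power can typically be added at isolated alternatives (Kock and Preinerstorfer, 2019), so we compare guaranteed powers. For a sequence of tests $\psi=(\psi_n)$ and $\boldsymbol\theta=(\theta_1,\dots,\theta_k)$ with $1>\theta_1\ge\dots\ge\theta_k>0$, let
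$$\mathrm{Pow}(\psi;\boldsymbol\theta)=\inf\ \liminf_{n\to\infty}\mathrm E_{\Sigma_n}\psi_n .$$
The infimum runs over all sequences $\Sigma_n$ with $\operatorname{rank}\Sigma_{12}\le k$ and $r_i\to r_c\theta_i$ for $i\le k$. Correlations above $r_c$ are left out because the largest root detects them at no asymptotic cost. The sequence $\psi$ has *asymptotic level* $\alpha$ if $\limsup_n\sup_{H_0}\mathrm E_\Sigma\psi_n\le\alpha$. It need not be invariant.

**Theorem 4.** *Let $f\in C^\infty[0,1)$ with $\sigma_f>0$, and consider the condition*
$$f'(x)=\gamma+\int_{[d_+,\infty)}\frac{\nu(dy)}{y-x},\quad x\in(d_-,d_+),\quad\text{for some $\gamma\ge0$ and some measure }\nu\ge0.\tag{4.3}$$

*(a) Suppose that (4.3) holds. If $\psi$ has asymptotic level $\alpha$ and $\mathrm{Pow}(\psi;\boldsymbol\theta)\ge\mathrm{Pow}(\varphi_f;\boldsymbol\theta)$ for all $k$ and $\boldsymbol\theta$, then equality holds for all $k$ and $\boldsymbol\theta$.*

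*(b) Suppose that (4.3) fails. Then there are a polynomial $\tilde f$ and a constant $\tilde g>1$ such that $e_{\tilde f}>0$ and $e_{\tilde f}\ge\tilde g\,e_f$ on $(0,1)$. In particular, $\mathrm{Pow}(\varphi_{\tilde f};\boldsymbol\theta)>\mathrm{Pow}(\varphi_f;\boldsymbol\theta)$ for every $\boldsymbol\theta$.*

**Remark 3 (The standard statistics).** A rational function of the form (4.3) has only simple poles, all with negative residues. Thus $T_{LR}$, $T_P$ and $T_*$ satisfy (4.3), whereas $T_{LH}$ does not. For fixed $\kappa\ne1$, the statistic $T_{BNP}$ fails because of a double pole, and $T_W$ fails because of a positive residue. The same conclusion holds if $\kappa$ converges to a value other than $1$, by (5.3) and (5.4) below.

**Remark 4 (Sharpness).** The factor $g$ in Theorem 3 cannot be increased by any sequence of tests. Indeed, Lemma 2 below and the Neyman–Pearson lemma bound the guaranteed power at the single spike $\theta_1=\beta$ by $\Phi(\sqrt{\ell/2}-u)$. At this alternative $gD\to\sqrt{\ell/2}$.

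## 5. Appendix: Proofs

We begin with a variant of the priors of Kiefer and Schwartz (1965). For $1\le k\le n-q$, $t\in[0,\infty)^k$ and $\eta=(\eta_1,\eta_2)\in\mathbb R^{p\times k}\times\mathbb R^{q\times k}$, put
$$K_t(\eta)=\begin{pmatrix}I+\eta_1\eta_1^\top&-\eta_1\operatorname{diag}(t)\eta_2^\top\\-\eta_2\operatorname{diag}(t)\eta_1^\top&I+\eta_2\eta_2^\top\end{pmatrix},\qquad S(t_i)=\begin{pmatrix}S_{11}&-t_iS_{12}\\-t_iS_{21}&S_{22}\end{pmatrix}.$$
Let $\mathcal A$ be a set of positive Lebesgue measure on which $K_t$ is positive definite and $(\det K_t)^{-n/2}$ is integrable. Let $Q_t$ be the law of the data when $\Sigma=K_t(\eta)^{-1}$ and $\eta$ has density proportional to $(\det K_t)^{-n/2}\mathbf 1_{\mathcal A}$. For the null mixture $Q_0$ we take $t=0$ and let $\mathcal A$ be the whole space, which is allowed because $k\le n-q$.

**Lemma 1.** *On the event $\{\lambda_1\max_it_i^2<1\}$,*
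$$\frac{dQ_t}{dQ_0}=\text{const}\cdot N(\mathcal A)\prod_{i=1}^k\prod_{l=1}^p(1-t_i^2\lambda_l)^{-1/2},$$
*where $N$ is the law under which the $k$ stacked columns of $\eta$ are independent $\mathcal N(0,S(t_i)^{-1})$ vectors. Under $Q_0$, the matrices $S_{11}$, $S_{22}$ and $\hat C=S_{11}^{-1/2}S_{12}S_{22}^{-1/2}$ are independent, and the first two are standard Wishart with $n-k$ degrees of freedom.*

*Proof.* The prior cancels the determinant in the normal density. The joint density of data and parameter is therefore proportional to
$$\exp\Big\{-\tfrac12\operatorname{tr}(S_{11})-\tfrac12\operatorname{tr}(S_{22})-\tfrac12\sum_i\eta^{(i)\top}S(t_i)\eta^{(i)}\Big\}\mathbf 1_{\mathcal A}(\eta),$$
where $\eta^{(i)}$ is the $i$th stacked column. Integrate over $\eta$ and use
$$\det S(t_i)=\det S_{11}\det S_{22}\prod_l(1-t_i^2\lambda_l).\tag{5.1}$$
This gives the first assertion. It also shows that $Q_0$ is the law for $\Sigma=I$ tilted by $(\det S_{11}\det S_{22})^{-k/2}$, which gives the second. ∎

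**Proof of Proposition 1.** Take $k=1$ and let $\mathcal A$ be the whole space. Then
$$\det K_t=(1+|\eta_1|^2)(1+|\eta_2|^2)-t^2|\eta_1|^2|\eta_2|^2,$$
so the prior is proper for $t<1$, and also for $t=1$ if $n>p+q$.

Suppose that $\psi$ has size at most $\alpha$ and is at least as powerful as $\varphi$, and let $\Delta=\psi-\varphi$. By continuity $\mathrm E_\Sigma\Delta=0$ under $H_0$. Hence $\mathrm E_{Q_0}\Delta=0$ and $\mathrm E_{Q_0}[\Delta\prod_l(1-t^2\lambda_l)^{-1/2}]\ge0$. For $T_{LR}$ take $t=1$. For $T_P$ divide by $t^2$ and let $t\downarrow0$, which gives $\mathrm E_{Q_0}[\Delta T_P]\ge0$. In both cases the uniqueness part of the Neyman–Pearson lemma yields $\Delta=0$ almost everywhere. ∎

**Proof of Proposition 2.** (a) By invariance we may assume that $\Sigma^{-1}$ has identity diagonal blocks and off-diagonal block $-(\operatorname{diag}\rho,\,0)$. The density ratio of the data against $\Sigma=I$ is then
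$$\prod_i(1-r_i)^{n/2}\exp\Big\{\sum_i\rho_i(S_{12})_{ii}\Big\}.$$
Under $\Sigma=I$ we can write $X=UA$ and $Y=VB$, where $U,V$ are uniform orthonormal frames and $U,V,A,B$ are independent. The singular values of $U^\top V$ are $s_j=\sqrt{\lambda_j}$, and the laws of $A$ and $B$ are invariant under orthogonal multiplication from the left. Given $\lambda$, the matrix $S_{12}$ is therefore distributed as $A^\top(\operatorname{diag}s,\,0)B$. So the conditional expectation of the exponential is $\mathrm Ee^{\langle s,\xi\rangle}$. Changing the signs of rows of $A$ shows that this equals $F_r(\lambda)$.

(b) We have $\sum_j|\xi_j|\le\frac12\max_i\rho_i\,(\operatorname{tr}A^\top A+\operatorname{tr}B^\top B)$. By dominated convergence $F_r(\lambda)$ is jointly continuous and holomorphic in $\lambda$. It is symmetric because $\xi$ is exchangeable. Since $\mathrm EA_{ji}A_{jl}=\delta_{il}n/p$, and similarly for $B$, we get $\mathrm E\xi_j^2=n^2\sum_ir_i/(pq)$. Taylor expansion gives
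$$F_r=1+\Big(\sum_ir_i\Big)G_0+O\Big(\Big(\sum_ir_i\Big)^2\Big)$$
locally uniformly in $\lambda$, which proves continuity at $r=0$. Positivity follows from $\cosh x>1$ for real $x\ne0$.

(c) Write $\lambda_j=s_j^2$. Then $\Re s$ stays in a compact subset of $(-1,1)^p$, and $\|\Im s\|\to\infty$.

Let $r\ne0$, say $\rho_1>0$. Given $A$ and all entries of $B$ other than $B_{11},\dots,B_{p1}$, the variable $\xi_j$ is an affine function of $B_{j1}$ with slope $\rho_1A_{j1}\ne0$. Hence $\xi$ has a Lebesgue density $p_\xi$. The functions $e^{\langle\Re s,\cdot\rangle}p_\xi$ lie in a compact subset of $L^1$, so the Riemann–Lebesgue lemma gives $F_r(\lambda)\to0$. Thus $G_r(\lambda)\to-1/\sum_ir_i\le-1/p$. For $r=0$ we have $\Re G_0(\lambda)\to-\infty$.

Finally, $\Re G_r(\lambda)\le G_r((\Re s_1)^2,\dots,(\Re s_p)^2)$, and the right side is bounded uniformly in $r$ by (b). Fatou's lemma gives $\limsup\Re G_\pi(\lambda)\le-1/p$. ∎

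**Proof of Theorem 2.** If $\Delta=\psi-\varphi$ is invariant and $\mathrm E_0\Delta=0$, then
$$\mathrm E_\Sigma\Delta=\Big(\sum_ir_i\Big)\prod_i(1-r_i)^{n/2}\ \mathrm E_0[\Delta G_r].\tag{5.2}$$
The level sets of $G_\pi$ are null sets, since $G_\pi$ is analytic and not constant.

Suppose first that $\varphi=\mathbf 1\{G_\pi>c\}$ and that $\psi$ is invariant, of size at most $\alpha$ and at least as powerful. By continuity $\mathrm E_0\Delta=0$. By (5.2),
$$\mathrm E_0[\Delta^+G_r]\ge\mathrm E_0[\Delta^-G_r]\qquad\text{for } r\in[0,1)^p\setminus\{0\}.$$
This inequality extends to $r=0$ by dominated convergence. It extends to all of $[0,1]^p$ by monotone convergence, because $F_{tr}$ increases with $t$. Integrating with respect to $\pi$ gives
$$c\,\mathrm E_0\Delta^+\ge\mathrm E_0[\Delta^+G_\pi]\ge\mathrm E_0[\Delta^-G_\pi]\ge c\,\mathrm E_0\Delta^- .$$
The outer terms are equal, which forces $\Delta=0$ almost everywhere. So $\varphi$ is admissible among invariant tests, and (ii) fails.

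Now suppose that (ii) fails. For $\tau<1$ let $\mathcal D_\tau$ be the convex set of differences $\Delta=\psi-\varphi$, with $\psi$ an invariant test, that vanish on $\{\lambda_1>\tau\}$ and satisfy $\mathrm E_0\Delta=0$. By (5.2),
$$\sup_{\Delta\in\mathcal D_\tau}\min_\pi\mathrm E_0[\Delta G_\pi]=0 .$$
The expression is bilinear and weakly continuous in $\pi$, and $\pi$ ranges over a compact convex set. The minimax theorem (Fan, 1953) yields $\pi_\tau$ such that $\mathrm E_0[\Delta G_{\pi_\tau}]\le0$ for all $\Delta\in\mathcal D_\tau$.

Choose $\tau_0$ so that both $\{\varphi<1\}$ and $\{\varphi>0\}$ meet $\{\lambda_1\le\tau_0\}$ in sets of positive probability. For $\tau\ge\tau_0$ there is $c_\tau\ge0$ such that, almost everywhere on $\{\lambda_1\le\tau\}$,
$$G_{\pi_\tau}\le c_\tau\ \text{ where }\varphi<1,\qquad G_{\pi_\tau}\ge c_\tau\ \text{ where }\varphi>0 .$$
Otherwise, moving some rejection probability from the second set to the first would make $\mathrm E_0[\Delta G_{\pi_\tau}]$ positive. The numbers $c_\tau$ are bounded by the maximum of $G_r(\lambda)$ on $[0,1]^p\times[0,\tau_0]^p$.

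Let $\tau\uparrow1$ along a sequence for which $\pi_\tau\to\pi$ and $c_\tau\to c$. Then $\varphi=\mathbf 1\{G_\pi>c\}$ almost everywhere. Since $G_\pi>0$ almost everywhere and $\alpha<1$, we have $c>0$. ∎

**Proof of Theorem 1.** Let $\varphi=\mathbf 1\{T>c_0\}$, and assume that statement (i) of Theorem 2 holds. We view $T$ as a symmetric function on $(0,1)^p$. Every point of $\{T=c_0\}$ lies in the closure of both open sets $\{T>c_0\}$ and $\{T<c_0\}$. Hence $G_\pi=c>0$ on $\{T=c_0\}$. In each case we continue this identity to a path that contradicts Proposition 2(c).

*Roy's test.* Fix $\lambda_1=c_0$ and $\lambda_3,\dots,\lambda_p\in(0,c_0)$. The analytic function $\lambda_2\mapsto G_\pi(\lambda)$ equals $c$ on $(0,c_0)$, and hence on $(-\infty,1)$. Let $\lambda_2\to-\infty$.

In the remaining cases $T=\sum_if(\lambda_i)$. Define $x_0\in(0,1)$ by $pf(x_0)=c_0$, and fix at $x_0$ all coordinates that are not mentioned.

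*The statistic $T_{LH}$, and $T_W$ with $\kappa<1$.* Here $f$ is an analytic diffeomorphism from $(-\infty,1)$ onto $(f(-\infty),\infty)$, and $f(-\infty)$ is finite. Put
$$\lambda_1=f^{-1}\big(2f(x_0)-f(\lambda_2)\big),\qquad \lambda_2\le x_0 .$$
Along this curve $G_\pi$ is analytic in $\lambda_2$ and equals $c$ for $0<\lambda_2\le x_0$, so it equals $c$ throughout. As $\lambda_2\to-\infty$, the coordinate $\lambda_1$ increases to $f^{-1}(2f(x_0)-f(-\infty))<1$.

*The statistic $T_W$ with $\kappa>1$.* Use the Möbius coordinate $y=(1+(\kappa-1)x)/(1-x)$. It maps $(-\infty,1)$ onto $(1-\kappa,\infty)$, so the image of $\Omega$ contains a disc $|y|\le\delta$ with $0<\delta<\min\{1,\kappa-1\}$. Let $y_0$ correspond to $x_0$, and put $y_1=y_0^3/(y_2y_3)$. Then $G_\pi-c$ is a holomorphic function of $(y_2,y_3)$ that vanishes at real points near $(y_0,y_0)$. It therefore vanishes along the following path.

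1. Move along the real diagonal from $(y_0,y_0)$ to $(\delta,\delta)$.
2. Move along $(\delta e^{i\phi},\delta e^{-i\phi})$, $0\le\phi\le\pi$, to $(-\delta,-\delta)$.
3. Keep $y_3=-\delta$ and let $y_2\downarrow1-\kappa$.

Throughout, $y_1$ is positive and bounded. On the last piece $\lambda_2\to-\infty$.

*The statistic $T_{BNP}$ with $\kappa\ge4/3$.* Use the coordinate $y=f(x)$. The half plane $\Re y<1$ corresponds to the open disc with diameter $(-1/(\kappa-1),1)$. This disc lies in the open disc with diameter $(-3,1)$, which lies in $\Omega$. A neighbourhood of $y=\infty$ and the ray $y>\kappa/(\kappa-1)$ also correspond to points of $\Omega$.

Put $y_1=f(x_0)+\zeta$ and $y_2=f(x_0)-\zeta$, and note that $f(x_0)<1$. The holomorphic function $G_\pi-c$ of $\zeta$ vanishes for small real $\zeta$. For large $M$, continue it from $0$ to $iM$, then along a quarter circle to $M$, and then down the real axis towards $\kappa/(\kappa-1)-f(x_0)$. On the last piece $\lambda_1\to-\infty$, while $\lambda_2$ stays in a compact subset of $(-\infty,1)$.

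In every case statement (i) is impossible, so statement (ii) holds. ∎

The remaining proofs use the following known results.

**(F1)** Under $H_0$, $\lambda_1\to d_+$ in probability (Johnstone, 2008). For $0\le\vartheta<1$ and $w=1/z(\vartheta)$, with $w=0$ if $\vartheta=0$, the law of Wachter (1980) gives
$$\frac1n\sum_l\frac{w\lambda_l}{1-w\lambda_l}\ \xrightarrow{P}\ \omega=\frac{r_c\vartheta}{1-r_c\vartheta},\qquad w(c_1+\omega)(c_2+\omega)=\omega(1+\omega).$$

**(F2)** Under $H_0$, the variables $Z_j^{(n)}=(T_{\Gamma_j}-\mathrm E_0T_{\Gamma_j})/\sqrt{2j}$ converge jointly to independent standard normal variables $Z_j$ (Zheng, 2012; the diagonal form is in Dumitriu and Paquette, 2012).

**(F3)** If $X$ and $Y$ each have independent standard normal entries and $\varsigma$ is the smaller of their least singular values, then $\mathrm E\varsigma^{-l}=O(n^{-l/2})$ for every fixed $l$ (Chen and Dongarra, 2005).

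**(F4)** Write the $\lambda_i$ as the roots of $\det\{UU^\top-\lambda(UU^\top+VV^\top)\}=0$, where $U$ is $p\times q$ and $V$ is $p\times(n-q)$. Suppose that the acceptance region of an invariant test is convex in each column of $U$ when all other columns of $U$ and $V$ are fixed. Then its power is nondecreasing in each $r_i$ (Anderson and Das Gupta, 1964).

**Proof of Proposition 3.** Let $X$ and $Y^0$ have independent standard normal entries. We realize the alternative by the columns
$$Y_i=\rho_iX_i+\sqrt{1-\rho_i^2}\,Y_i^0\quad(i\le p),\qquad Y_i=Y_i^0\quad(i>p).$$
Up to a constant, $T_f=\operatorname{tr}f(P_XP_YP_X)$, where $P_X$ and $P_Y$ are the projections onto the column spaces.

*Step 1: Derivative bounds and the null case.* Let $X^+=S_{11}^{-1}X^\top$. In a direction $J$, the derivative of $P_X$ is $(I-P_X)JX^+$ plus its transpose. The derivative of $X^+$ is $-X^+JX^++X^+X^{+\top}J^\top(I-P_X)$. It follows that $\|\nabla T_f\|^2\le Cn\|f'\|_\infty^2\varsigma^{-2}$. The Gaussian Poincaré inequality and (F3) give
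$$\operatorname{Var}_0T_f\le C\|f'\|_\infty^2 .\tag{5.3}$$
Together with (F2) and polynomial approximation in $C^2[0,1]$, this proves the limit theorem under $H_0$.

By induction, every partial derivative of order $l\ge1$ of $P_XP_YP_X$ with respect to entries of $(X,Y)$ has trace norm at most $C_l\varsigma^{-l}$. Extend $f$ to a smooth function with compact support, write it as a Fourier integral, and apply Duhamel's formula. This shows that all partial derivatives of order $l\ge1$ of $T_f$ are bounded by $C_{l,f}\varsigma^{-l}$. For fixed real $y$, the same is then true of $H=\exp\{\sqrt{-1}\,y(T_f-\mathrm E_0T_f)\}$.

Gaussian integration by parts gives
$$\frac{\partial}{\partial\rho_i}\mathrm EH=\mathrm E\sum_{l=1}^n\frac{\partial^2H}{\partial X_{li}\,\partial Y_{li}},$$
and this identity can be iterated. To justify it, append the rows of $\delta I$ to $X$ and $Y$, padded with zeros, and let $\delta\downarrow0$; the bounds above are unaffected. A fourth derivative in $\rho$ is thus a sum of $n^4$ terms, each of order $\mathrm E\varsigma^{-8}=O(n^{-4})$.

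The function $\Psi_n(r)=\mathrm EH$ is even in each $\rho_i$. Its second partial derivatives with respect to $r$ are therefore bounded, uniformly in $n$ and $r$.

*Step 2: Rank at most $k$, with $k$ fixed.* By passing to subsequences we may assume that $r_1,\dots,r_k$ converge. Since $P_Y-P_{Y^0}$ has rank at most $2k$, eigenvalue interlacing gives
$$|T_f(X,Y)-T_f(X,Y^0)|\le2k\|f'\|_\infty .\tag{5.4}$$
We show that this difference equals $\sum_ih_f(\theta_i)+o_P(1)$.

Let $x$ and $\tilde y$ be the first $k$ columns of $X$ and $Y$. Let $U$ and $V$ be orthonormal bases for the remaining columns, and put
$$C=U^\top V,\qquad \bar x=(I-UU^\top)x,\qquad \bar y=(I-VV^\top)\tilde y .$$
Take a small $\vartheta>0$ and $w=t^2=1/z(\vartheta)$. Apply (5.1) in the bases $(U,\bar x)$ and $(V,\bar y)$, and take a Schur complement. This gives
$$\prod_l(1-w\lambda_l)=\frac{\det(I-wCC^\top)\,\det M}{\det(\bar x^\top\bar x)\det(\bar y^\top\bar y)},$$
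where the symmetric $2k\times2k$ matrix $M$ has blocks
$$\begin{aligned}M_{11}&=\bar x^\top\bar x-w\,\bar x^\top V(I-wC^\top C)^{-1}V^\top\bar x,\\ M_{22}&=\bar y^\top\bar y-w\,\bar y^\top U(I-wCC^\top)^{-1}U^\top\bar y,\\ M_{12}&=-t\big\{\bar x^\top\bar y+w\,\bar x^\top VC^\top(I-wCC^\top)^{-1}U^\top\bar y\big\}.\end{aligned}$$

The pair $(x,\tilde y)$ is independent of $(U,V)$, so these quadratic forms concentrate at their conditional means. The resulting traces are functions of the eigenvalues of $CC^\top$, to which (F1) applies. Using
$$U^\top(I-VV^\top)(I-UU^\top)V=CC^\top C-C,$$
we obtain, up to $o_P(1)$,
$$\frac{M_{11}}n=\{1-c_1+\omega-w(c_2+\omega)\}I=\frac{c_1(1-c_1)}{c_1+\omega}I,\qquad \frac{M_{22}}n=\frac{c_2(1-c_2)}{c_2+\omega}I,$$
$$\frac{M_{12}}n=-t\Big\{1-c_1-c_2+\frac{(1-w)\omega}{w}\Big\}\operatorname{diag}\rho=-t\,\frac{(1-c_1)(1-c_2)}{1+\omega}\operatorname{diag}\rho .$$
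The same formulas with $\rho=0$ hold for $Y^0$, with the same matrix $C$. The ratio of the products $\prod_l(1-w\lambda_l)$ for $Y$ and for $Y^0$ is therefore
$$\prod_{i=1}^k\Big(1-\frac{r_i\,\omega}{r_c^2(1+\omega)}\Big)+o_P(1)=\prod_{i=1}^k(1-\theta_i\vartheta)+o_P(1).$$

The identity $z(\vartheta)-z(\zeta)=(b/\vartheta)(1-\vartheta\zeta)(1-\vartheta/\zeta)$ gives
$$-\log(z(\vartheta)-x)=-\log\frac b\vartheta+\sum_{j\ge1}\frac{\vartheta^j}{j}\Gamma_j(x).\tag{5.5}$$
This holds on $[d_-,d_+]$ for $0<\vartheta<1$, and on $[0,1]$ for small $\vartheta$. By (5.4), the differences $T_{\Gamma_j}(X,Y)-T_{\Gamma_j}(X,Y^0)$ grow at most geometrically in $j$. We may therefore compare coefficients of $\vartheta^j$, and find that they equal $\sum_i\theta_i^j+o_P(1)$.

Since $h_{\Gamma_j}(\theta)=\theta^j$, the claim holds for polynomials. It extends to $f$ by (5.4) and the bound $\sup|h_f|\le C\|f\|_{C^2}$.

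*Step 3: Arbitrary rank.* Let $\sum_ir_i\le L$, and fix a small $\epsilon>0$. Suppose that $r$ has two positive coordinates $r',r''<\epsilon$. The function
$$x\mapsto\Psi_n(\dots,x,r'+r''-x,\dots)$$
has a bounded second derivative by Step 1. By symmetry it takes the same value at $0$ and at $r'+r''$. Replacing $(r',r'')$ by $(r'+r'',0)$ therefore changes $\Psi_n$ by $O(r'r'')$. The same is true of $\sum_ih_f(\theta_i)$.

Repeat this operation until at most one positive coordinate is below $\epsilon$. Each step increases $\sum_ir_i^2$ by $2r'r''$, and all merged coordinates stay below $2\epsilon$. The total change is therefore $O(\epsilon L)$. The final vector has at most $L/\epsilon+1$ nonzero coordinates, so Step 2 applies to it. Letting $\epsilon\downarrow0$ proves the convergence of the characteristic functions.

*Step 4: The largest root.* Let $z_1=z(\max\{1,\bar r/r_c\})$. Choose a smooth $f\ge0$ that vanishes on $[0,z_1+\epsilon]$ and equals $1$ on $[z_1+2\epsilon,1]$. Then $\sigma_f=0$, and $h_f(\theta_i)=0$ for all $i$ when $n$ is large. By (F1) and the null case, $\mathrm E_0T_f\to0$. Hence $T_f\to0$ in probability, which proves the last assertion. ∎

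**Proof of Theorem 3.** *Step 1: The two drifts.* The identity preceding (5.5), with $\vartheta=r_c$, shows that $f(x)=x/(1-x)$ has coefficients $f_j$ proportional to $r_c^j$. By (5.5), $f_*(x)=-\log(z(\beta)-x)$ has coefficients $\beta^j/j$. Consequently
$$e_{LH}(\theta)=\frac{(1-r_c^2)\theta}{\sqrt2\,(1-r_c\theta)}\quad(\theta<1/r_c),\qquad e_*(\theta)=\frac{-\log(1-\beta\theta)}{\sqrt{2\ell}}\quad(\theta<1/\beta).$$
For $\theta>1$ these formulas follow from the same identity. Note that $D=\sum_ie_{LH}(\theta_i)$ and $g=e_*(\beta)/e_{LH}(\beta)$.

The left side of (4.2) equals $\{\beta^2-(1-\beta^2)\ell\}/\beta^3$. It increases from $0$ to $1$ and is smaller than $\beta$, so (4.2) has a unique solution in $(r_c,1)$. Equation (4.2) can be rewritten as $(1-\beta^2)\ell=\beta^2(1-r_c\beta)$. This says that $e_*$ and $e_{LH}$ have the same logarithmic derivative at $\beta$.

Thus $R=e_*-g\,e_{LH}$ satisfies $R(0)=R(\beta)=R'(\beta)=0$. On $(0,1/\beta)$, the derivative $R'$ has the sign of the convex quadratic $(1-r_c\theta)^2-C(1-\beta\theta)$ for some $C>0$. By Rolle's theorem the roots of this quadratic are some $\theta_0\in(0,\beta)$ and $\beta$. So $R$ increases, then decreases to $0$ at $\beta$, and then increases again. This proves
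$$e_*\ge g\,e_{LH}\quad\text{on }[0,1/\beta).\tag{5.6}$$

For the Lawley–Hotelling function $f$, the Cauchy–Schwarz inequality gives
$$\sum_jf_j\beta^j<\sigma_f\Big(\sum_j\frac{\beta^{2j}}{2j}\Big)^{1/2}=\sigma_f\,e_*(\beta).$$
The inequality is strict because $jr_c^j$ is not proportional to $\beta^j$. Hence $g>1$. Also $g\ge\frac12\{-\log(1-r_c^2)\}^{1/2}$, which diverges as $r_c\uparrow1$.

*Step 2: Bounded $D$.* It suffices to consider sequences of covariance matrices along which $D$ converges in $[0,\infty]$. If the limit is finite, then $\sum_ir_i$ is bounded and $r_1\le\bar r<1$. The assertion for $\varphi_{LH}$ follows from (4.1).

For $\varphi_*$, choose a nondecreasing $f\in C^\infty[0,1]$ such that $f\le f_*$ on $[0,z(\beta))$ and $f=f_*$ on $[0,z(\beta)-\epsilon]$. Then $T_*\ge T_f$. Under $H_0$ equality holds with probability tending to one, so the two critical values differ by $o(1)$.

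If $\theta\le1$ or $z(\theta)\le z(\beta)-\epsilon$, then $e_f(\theta)=e_*(\theta)$. For all other $\theta$ we have $h_f(\theta)\ge\log(1/\epsilon)-C$. For small $\epsilon$, inequality (5.6) therefore gives $e_f\ge g\,e_{LH}$ on $[0,\bar r/r_c]$. The assertion now follows from (4.1).

*Step 3: $D\to\infty$.* Both tests satisfy the condition of (F4). This is clear for $T_{LH}=\operatorname{tr}U^\top(VV^\top)^{-1}U$. With $z=z(\beta)$, the test $\varphi_*$ accepts when $W=zVV^\top-(1-z)UU^\top$ is positive definite and
$$\det W\ge\text{const}\cdot\det(UU^\top+VV^\top).$$
By the matrix determinant lemma, the section of this set in one column of $U$ is an ellipsoid or is empty.

We may therefore shrink $r$ until $D$ equals any prescribed constant, without increasing either power. By Step 2, both powers tend to one. ∎

For the last proof, put
$$m(\theta)=\big(\theta^j/\sqrt{2j}\big)_{j\ge1}\in\ell^2,\qquad m(\boldsymbol\theta)=\sum_im(\theta_i).$$
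For $m\in\ell^2$ and $Z=(Z_j)$ as in (F2), write $\mathrm E_m\psi=\mathrm E[\psi(Z)e^{\langle m,Z\rangle-\|m\|^2/2}]$.

**Lemma 2.** *If $\psi=(\psi_n)$ has asymptotic level $\alpha$, there is a test $\psi_\infty(Z)$ such that $\mathrm E\psi_\infty\le\alpha$ and $\mathrm{Pow}(\psi;\boldsymbol\theta)\le\mathrm E_{m(\boldsymbol\theta)}\psi_\infty$ for all $\boldsymbol\theta$.*

*Proof.* Fix $k$ and let $Q_0$ be as in Lemma 1. Along a subsequence, $(\psi_n,Z^{(n)})$ converges in law under $Q_0$ to a pair $(\psi',Z)$. Put $\psi^{(k)}(Z)=\mathrm E[\psi'\mid Z]$. Then $\mathrm E\psi^{(k)}\le\alpha$. We show that $\psi^{(k)}$ satisfies the required inequality for all $\boldsymbol\theta$ of length at most $k$. A weak-star limit point of the tests $\psi^{(k)}$ then proves the lemma.

Pad $\boldsymbol\theta$ with zeros to length $k$. Let $t_i^2$ and $\omega_i$ be the values of $w$ and $\omega$ in (F1) at $\vartheta=\theta_i$. Choose $\epsilon>0$ with $t_i^2(d_++\epsilon)<1$ for all $i$, and let $\mathcal G=\{\lambda_1\le d_++\epsilon\}$. Then $Q_0(\mathcal G)\to1$.

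On $\mathcal G$ we have $\|S(t_i)^{-1}\|=O_P(1/n)$ under $Q_0$. The upper left block of $S(t_i)^{-1}$ has trace
$$\operatorname{tr}\big\{S_{11}^{-1}(I-t_i^2\hat C\hat C^\top)^{-1}\big\}=\frac{c_1+\omega_i}{1-c_1}+o_P(1).$$
This follows from the independence in Lemma 1, the first two moments of the inverse Wishart law, and (F1). The lower right block is treated in the same way. Since the columns of $\eta$ are independent Gaussian vectors under $N$, there is a sequence $\delta_n\to0$ such that
$$\mathcal A_n=\Big\{\eta:\ \Big\|\eta_l^\top\eta_l-\operatorname{diag}\Big(\frac{c_l+\omega_i}{1-c_l}\Big)_{i\le k}\Big\|\le\delta_n\ \text{ for }l=1,2\Big\}$$
satisfies $N(\mathcal A_n)\to1$ in $Q_0$-probability.

Put $B_l=\eta_l^\top\eta_l(I+\eta_l^\top\eta_l)^{-1}$. The nonzero squared singular values of the off-diagonal block of $K_t$, normalized by its diagonal blocks, are the nonzero eigenvalues of $B_1\operatorname{diag}(t)B_2\operatorname{diag}(t)$. Uniformly on $\mathcal A_n$, the eigenvalues of this matrix converge to
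$$\frac{t_i^2(c_1+\omega_i)(c_2+\omega_i)}{(1+\omega_i)^2}=\frac{\omega_i}{1+\omega_i}=r_c\theta_i<1 .$$
Hence $K_t$ is positive definite on $\mathcal A_n$ for large $n$, and these eigenvalues are the squared canonical correlations of $K_t^{-1}$. The rank of its off-diagonal block is at most the original length of $\boldsymbol\theta$. With $\mathcal A=\mathcal A_n$ we obtain
$$\mathrm{Pow}(\psi;\boldsymbol\theta)\le\liminf_n\mathrm E_{Q_t}\psi_n .$$

Let $f\in C^\infty[0,1]$ equal $-\frac12\sum_i\log(1-t_i^2x)$ on $[0,d_++\epsilon]$, and put $L_n=T_f-\mathrm E_0T_f$ and $m=m(\boldsymbol\theta)$. By (5.5) and Proposition 3, under $Q_0$ the variable $L_n$ converges to $\langle m,Z\rangle$, jointly with $(\psi_n,Z^{(n)})$ along our subsequence. By Lemma 1,
$$\frac{dQ_t}{dQ_0}=C_nN(\mathcal A_n)e^{L_n}\quad\text{on }\mathcal G .$$
Since $Q_t$ has total mass one, Fatou's lemma gives $\limsup C_n\le e^{-\|m\|^2/2}$.

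Proposition 3 applies to every sequence chosen from the supports of the priors. So $Q_t(\mathcal G)\to1$, and $L_n$ is tight under $Q_t$. Finally, for every $M$,
$$\mathrm E_{Q_t}\psi_n\le Q_t(\mathcal G^c)+Q_t(L_n>M)+C_n\,\mathrm E_{Q_0}\big[\psi_ne^{\min(L_n,M)}\big].$$
Let $n\to\infty$ along the subsequence, and then let $M\to\infty$. This gives $\mathrm{Pow}(\psi;\boldsymbol\theta)\le\mathrm E_m\psi^{(k)}$. ∎

**Proof of Theorem 4.** Let $v$ be the unit vector with coordinates $v_j=\sqrt{2j}\,f_j/\sigma_f$. Then $e_f(\theta)=\langle v,m(\theta)\rangle$ for $0\le\theta<1$. Define
$$\mathcal C=\Big\{v\in\ell^2:\ \sqrt{2j}\,v_j=\int_{[0,1]}\vartheta^{j-1}\mu(d\vartheta)\ \text{ for all $j$ and some finite measure }\mu\ge0\Big\}.$$
This is a closed convex cone. It contains every $m(\theta)$ and the first unit vector $\mathbf e_1$.

By (5.5), the function $\sum_j\vartheta^{j-1}\Gamma_j/j$ has derivative $1/\{\vartheta(z(\vartheta)-x)\}$ if $\vartheta>0$, and derivative $1/b$ if $\vartheta=0$. Integrating with respect to $\mu$ and substituting $y=z(\vartheta)$ shows that (4.3) is equivalent to $v\in\mathcal C$.

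(b) Let $\bar v$ be the projection of $v\notin\mathcal C$ onto $\mathcal C$. Then $\|\bar v\|<1$, and $\langle\bar v,m(\theta)\rangle\ge\langle v,m(\theta)\rangle$ for $0\le\theta<1$. Let $\bar v^{(J)}$ be the truncation of $\bar v$ to its first $J$ coordinates.

The polynomials $\langle\bar v^{(J)},m(\theta)\rangle/\theta$ have nonnegative coefficients and increase with $J$. The function $e_f(\theta)/\theta$ is continuous on $[0,1]$, and the supremum of the polynomials dominates it there. Fix $\epsilon>0$ with $\|\bar v\|+\epsilon<1$. By compactness, for large $J$ the vector $\tilde v=\bar v^{(J)}+\epsilon\mathbf e_1$ satisfies
$$\langle\tilde v,m(\theta)\rangle>\max\{0,e_f(\theta)\}\qquad\text{for }0<\theta<1 .$$
Take $\tilde f=\sum_j\tilde v_j\Gamma_j/\sqrt{2j}$ and $\tilde g=1/\|\tilde v\|$. The statement about the power follows from (4.1).

(a) Let $\varphi_\infty=\mathbf 1\{\langle v,Z\rangle>u\}$. By (4.1), $\mathrm{Pow}(\varphi_f;\boldsymbol\theta)=\mathrm E_{m(\boldsymbol\theta)}\varphi_\infty$. Let $\psi_\infty$ be as in Lemma 2, and put $\Delta=\psi_\infty-\varphi_\infty$. Then $\mathrm E\Delta\le0$, and $\mathrm E_m\Delta\ge0$ for all $m$ in the closure $\mathcal M$ of the set of vectors $m(\boldsymbol\theta)$. It suffices to prove that $\Delta=0$.

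We first approximate $Nv$, for large $N$, by elements of $\mathcal M$. Let $\mu$ represent $v$. Since $f$ is smooth, $\int\vartheta^{j-1}d\mu\le C/j$; in particular $\mu$ has no atom at $1$. Put $\nu_N(d\vartheta)=N\mu(d\vartheta)/\vartheta$ on $(0,1)$. Choose points $\theta_i\in(0,1)$ such that
$$\#\{i:\theta_i>x\}=\lfloor\nu_N((x,1))\rfloor\quad\text{for almost every }x .$$
Integrating against $jx^{j-1}dx$ gives
$$0\le\int\vartheta^j\,d\nu_N-\sum_i\theta_i^j\le\min\{1,CN/j\}.$$
The $\theta_i$ are summable, and $l\,m(x/l)\to x\mathbf e_1/\sqrt2$ as $l\to\infty$. Hence
$$m_N=\sum_im(\theta_i)+N\mu(\{0\})\,\mathbf e_1/\sqrt2\in\mathcal M .$$
The error $\varepsilon_N=m_N-Nv$ satisfies
$$\|\varepsilon_N\|^2\le\sum_j\frac{\min\{1,CN/j\}^2}{2j}=O(\log N).$$

We conclude with the argument of Stein (1956). Suppose that $\psi_\infty<1$ on a subset of $\{\langle v,Z\rangle>u\}$ of positive probability. Then there are $\delta>0$ and an event $\mathcal B$ of positive probability on which $\Delta\le-\delta$ and $\langle v,Z\rangle\ge u+\delta$. By the Cauchy–Schwarz inequality,
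$$\mathrm E\big[\mathbf 1_{\mathcal B}e^{\langle\varepsilon_N,Z\rangle}\big]\ge P(\mathcal B)^2e^{-\|\varepsilon_N\|^2/2}.$$
Since $\Delta\le0$ whenever $\langle v,Z\rangle>u$, it follows that
$$\mathrm E\big[\Delta e^{\langle m_N,Z\rangle}\big]\le e^{Nu+\|\varepsilon_N\|^2/2}-\delta P(\mathcal B)^2e^{N(u+\delta)-\|\varepsilon_N\|^2/2}.$$
The right side is negative for large $N$, which contradicts $m_N\in\mathcal M$. Thus $\Delta\ge0$ almost surely, and $\mathrm E\Delta\le0$ gives $\Delta=0$. ∎

## References

Anderson, T. W. (2003). *An Introduction to Multivariate Statistical Analysis*, 3rd ed. Wiley.

Anderson, T. W. and Das Gupta, S. (1964). Monotonicity of the power functions of some tests of independence between two sets of variates. *Ann. Math. Statist.* 35, 206–208.

Anderson, T. W. and Takemura, A. (1982). A new proof of admissibility of tests in the multivariate analysis of variance. *J. Multivariate Anal.* 12, 457–468.

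Bao, Z., Hu, J., Pan, G. and Zhou, W. (2019). Canonical correlation coefficients of high-dimensional Gaussian vectors: finite rank case. *Ann. Statist.* 47, 612–640.

Bodnar, T., Dette, H. and Parolya, N. (2019). Testing for independence of large dimensional vectors. *Ann. Statist.* 47, 2977–3008. Cited in the version arXiv:1708.03964.

Brown, L. D. (1990). An ancillarity paradox which appears in multiple linear regression. *Ann. Statist.* 18, 471–493.

Brown, L. D. and Marden, J. I. (1989). Complete class results for hypothesis testing problems with simple null hypotheses. *Ann. Statist.* 17, 209–235.

Chen, Z. and Dongarra, J. J. (2005). Condition numbers of Gaussian random matrices. *SIAM J. Matrix Anal. Appl.* 27, 603–620.

Dobriban, E. (2017). Sharp detection in PCA under correlations: all eigenvalues matter. *Ann. Statist.* 45, 1810–1833.

Dumitriu, I. and Paquette, E. (2012). Global fluctuations for linear statistics of β-Jacobi ensembles. *Random Matrices Theory Appl.* 1, 1250013.

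Fan, K. (1953). Minimax theorems. *Proc. Natl. Acad. Sci. USA* 39, 42–47.

Ghosh, M. N. (1964). On the admissibility of some tests of MANOVA. *Ann. Math. Statist.* 35, 789–794.

James, A. T. (1964). Distributions of matrix variates and latent roots derived from normal samples. *Ann. Math. Statist.* 35, 475–501.

Jiang, D., Bai, Z. and Zheng, S. (2013). Testing the independence of sets of large-dimensional variables. *Sci. China Math.* 56, 135–147.

Jiang, T. and Yang, F. (2013). Central limit theorems for classical likelihood ratio tests for high-dimensional normal distributions. *Ann. Statist.* 41, 2029–2074.

Johnstone, I. M. (2008). Multivariate analysis and Jacobi ensembles: largest eigenvalue, Tracy–Widom limits and rates of convergence. *Ann. Statist.* 36, 2638–2716.

Johnstone, I. M. and Onatski, A. (2020). Testing in high-dimensional spiked models. *Ann. Statist.* 48, 1231–1254.

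Kiefer, J. and Schwartz, R. (1965). Admissible Bayes character of $T^2$-, $R^2$-, and other fully invariant tests for classical multivariate normal problems. *Ann. Math. Statist.* 36, 747–770.

Kock, A. B. and Preinerstorfer, D. (2019). Power in high-dimensional testing problems. *Econometrica* 87, 1055–1069.

Li, H. (2026). Adaptable regularized CCA tests for independence of high-dimensional random vectors. arXiv:2607.10500.

Marden, J. I. (1981). Invariant tests on covariance matrices. *Ann. Statist.* 9, 1258–1266.

Marden, J. I. (1983). Admissibility of invariant tests in the general multivariate analysis of variance problem. *Ann. Statist.* 11, 1086–1099.

Onatski, A., Moreira, M. J. and Hallin, M. (2014). Signal detection in high dimension: the multispiked case. *Ann. Statist.* 42, 225–254.

Pillai, K. C. S. and Jayachandran, K. (1967). Power comparisons of tests of two multivariate hypotheses based on four criteria. *Biometrika* 54, 195–210.

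Schwartz, R. (1967a). Admissible tests in multivariate analysis of variance. *Ann. Math. Statist.* 38, 698–710.

Schwartz, R. (1967b). Locally minimax tests. *Ann. Math. Statist.* 38, 340–359.

Stein, C. (1956). The admissibility of Hotelling's $T^2$-test. *Ann. Math. Statist.* 27, 616–623.

Wachter, K. W. (1980). The limiting empirical measure of multiple discriminant ratios. *Ann. Statist.* 8, 937–957.

Yang, Y. and Pan, G. (2015). Independence test for high dimensional data based on regularized canonical correlation coefficients. *Ann. Statist.* 43, 467–500.

Zheng, S. (2012). Central limit theorems for linear spectral statistics of large dimensional F-matrices. *Ann. Inst. Henri Poincaré Probab. Stat.* 48, 444–476.
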